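\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Critical radius of spherical harmonics]
{Critical radius of spherical harmonics without asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Adler proved that the critical radius of the $d$-sphere, immersed
in Euclidean space by the spherical harmonics of level $n$, stays bounded
away from zero as $n\to\infty$. We give a short proof from the addition
formula, Legendre's equation and the Cauchy--Schwarz inequality. It uses no
asymptotics and applies to every $n$. A supplementary argument finds the
critical radius exactly and shows that it is at least $1/2$, whatever the
level and the dimension.
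\end{abstract}
\maketitle

\section{Introduction}

For $n\ge1$, let $\phi_1,\dots,\phi_k$, with $k=k_n^d$, be a real orthonormal
basis for the spherical harmonics of level $n$ on the unit sphere $S^d$, so
that
\[
\Delta\phi_j\ =\ -n(n+d-1)\,\phi_j .
\]
Writing $s_d$ for the surface area of $S^d$, we collect these functions into
the map
\begin{equation}\label{map}
i_n^d:\ S^d\to\R^k,\qquad
i_n^d(x)\ =\ \sqrt{s_d/k}\,\big(\phi_1(x),\dots,\phi_k(x)\big).
\end{equation}
Our subject is the \emph{critical radius}, or \emph{reach}, $r_{n,d}$ of its
image. This is the largest $r$ such that every point at distance less than
$r$ from $i_n^d(S^d)$ has a unique nearest point there. For $d=1$ the image
is a unit circle and $r_{n,1}=1$, so we assume throughout that $d\ge2$.

\subsection{The uniform lower bound}
The main result of Feng and Adler \cite[Theorem 1.1]{FA} is that, for large
$n$, $r_{n,d}$ exceeds a positive constant depending only on $d$. We shall
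give an elementary proof of it, in the following form.

\begin{theorem}\label{main}
For all $n\ge1$ and $d\ge2$,
\[
r_{n,d}\ \ge\ \frac12\sqrt{\frac{d-1}{d}} .
\]
\end{theorem}

The proof in \cite{FA} first writes $r_{n,d}$ as an infimum, over an angle
$\theta$, of an expression in a Legendre polynomial and its derivative. It
then divides the angles into three ranges, and treats each by Hilb's
asymptotics, with error terms, and by properties of Bessel functions. Later
work, on harmonics of mixed levels \cite{FXA} and on general manifolds
\cite{FYA}, is also asymptotic, the latter resting on the local Weyl law. We
know of no earlier proof that avoids the passage to a limit.

We keep the first step of \cite{FA}, deriving it afresh, and replace the rest
by one observation. The second derivative in Legendre's equation is, up to
sign, the inner product of two velocity vectors of known length. Bounding it
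by Cauchy--Schwarz leaves a \emph{lower} bound for the first derivative. This
forces short chords of $i_n^d(S^d)$ to be nearly tangent, which is what a
bound on the critical radius requires.

\subsection{The exact value}
Feng and Adler also gave an explicit asymptotic constant. With $J_\nu$ the
Bessel function and $J(y)=\Gamma(d/2)(y/2)^{1-d/2}J_{d/2-1}(y)$, they showed
that
\begin{equation}\label{FAbound}
\liminf_{n\to\infty}r_{n,d}\ \ge\
\min\Big\{\inf_{y>0}F_-(y),\ \frac1{\sqrt2},\ \inf_{y>0}F_+(y)\Big\},
\end{equation}
where $F_\pm=(1\pm J)/\sqrt{2\pm2J-d(J')^2}$. So that this is not lost, we
add a formula for $r_{n,d}$. It plays no part in the proof of Theorem
\ref{main}.

Let $P_{n,d}$ be the Legendre (Gegenbauer) polynomial of degree $n$ for
$S^d$, normalized by $P_{n,d}(1)=1$. Let $m_{n,d}$ be the largest critical
value, other than $1$, of $\theta\mapsto P_{n,d}(\cos\theta)$, and define
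$K_{n,d}>0$ by
\begin{equation}\label{K}
K_{n,d}^2\ =\ \frac{d}{d+2}\Big(3-\frac{2(d-1)}{n(n+d-1)}\Big).
\end{equation}

\begin{theorem}\label{exact}
For all $n\ge1$ and $d\ge2$ we have $m_{n,d}\le1/d$ and
\[
r_{n,d}\ =\ \min\bigg\{\frac1{K_{n,d}},\ \sqrt{\frac{1-m_{n,d}}2}\bigg\}
\ \ge\ \frac12 .
\]
\end{theorem}

The two terms are a radius of curvature and half the width of a bottleneck.
That a critical radius comes from one or the other is a known principle; see
\cite{JJ,TTA,KT} and \cite[Theorem 3.4]{AKC}. In our setting it takes only a
few lines to verify directly.

\begin{corollary}\label{limit}
Let $y_1<y_2$ be the first two positive zeros of $J_{d/2}$. As $n\to\infty$
through odd, respectively even, values, $r_{n,d}$ converges to
\[
\min\bigg\{\sqrt{\frac{d+2}{3d}},\sqrt{\frac{1+J(y_1)}2}\bigg\},
\quad\text{respectively}\quad
\min\bigg\{\sqrt{\frac{d+2}{3d}},\sqrt{\frac{1-J(y_2)}2}\bigg\}.
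\]
In particular, \eqref{FAbound} holds.
\end{corollary}

\subsection{A consequence for random spherical harmonics}
Let $\Phi=\sum_j a_j\phi_j$, with $a$ uniformly distributed on $S^{k-1}$.
Then $\sup\Phi>\sqrt{k/s_d}\,\cos\rho$ exactly when $a$ is at geodesic
distance less than $\rho$ from $i_n^d(S^d)\subset S^{k-1}$. If $\rho$ is
below the critical radius measured within $S^{k-1}$, Weyl's tube formula gives
the probability of this event exactly. The calculation is carried out in
\cite[Section 6]{FA}, and we add only an explicit range in which it applies.

\begin{corollary}\label{sphere}
For all $n\ge1$ and $d\ge2$, the critical radius of $i_n^d(S^d)$ in $S^{k-1}$
is at least $\pi/6$.
\end{corollary}

Thus one may take $\rho_d=\pi/6$ in the exceedance formulae of \cite{FA}, in
every dimension.

\subsection{A roadmap}
Section \ref{facts} recalls two classical identities and draws from them the
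inequality on which everything rests. Section \ref{radius} expresses
$r_{n,d}$ in terms of $P_{n,d}$, and Section \ref{proof} completes the proof
of Theorem \ref{main}. The supplementary results are proved in Section
\ref{rest}, and Section \ref{closing} contains some comments.

\section{Spherical harmonics on $S^d$}\label{facts}

Since $n$ and $d$ are now fixed, we drop them from the notation where we can,
and set
\[
f(\theta)\ =\ P(\cos\theta),\qquad b\ =\ n(n+d-1)/d .
\]

\subsection{Two classical identities}
We need the addition formula,
\begin{equation}\label{add}
\ip{i(x)}{i(y)}\ =\ P(\ip xy),\qquad x,y\in S^d,
\end{equation}
and Legendre's equation, $(1-t^2)P''-d\,tP'+d\,bP=0$; see
\cite[Chapter 2]{AH}. The first shows that $\|i(x)\|=1$ and $|f|\le1$ and,
since $i(-x)=(-1)^ni(x)$, that $f(\pi-\theta)=(-1)^nf(\theta)$. The second
gives $P'(1)=b$ and, in terms of the angle, reads
\begin{equation}\label{ode}
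f''+(d-1)\cot\theta\,f'+d\,b\,f\ =\ 0,\qquad 0<\theta<\pi .
\end{equation}

\subsection{The immersion}
Differentiating \eqref{add} once in each variable at $x=y$ gives
$\ip{i_*v}{i_*w}=b\ip vw$ for tangent vectors $v,w$ at $y$. So $i$ is an
immersion that multiplies all lengths by $\sqrt b$.

Let $\gamma$ be the image under $i$ of a great circle traversed at unit
speed. Then $\|\gamma'\|^2=b$ and $\ip{\gamma(s)}{\gamma(t)}=f(s-t)$, and
differentiation gives
\begin{equation}\label{curve}
\ip{\gamma(\theta)-\gamma(0)}{\gamma'(0)}=-f'(\theta),\qquad
\ip{\gamma'(\theta)}{\gamma'(0)}=-f''(\theta).
\end{equation}
Hence, by Cauchy--Schwarz,
\begin{equation}\label{cs}
|f''|\ \le\ b .
\end{equation}
Inserting this into \eqref{ode}, we obtain our basic inequality:
\begin{equation}\label{key}
(d-1)\,|f'\cot\theta|\ \ge\ b\,(d\,|f|-1),\qquad 0<\theta<\pi .
\end{equation}
In particular,
\begin{equation}\label{crit}
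|f|\le 1/d\quad\text{at every critical point of $f$ in $(0,\pi)$.}
\end{equation}
A point where $f=1$ is a maximum, so there is none in $(0,\pi)$. By
\eqref{add}, $i$ is therefore injective for odd $n$, and identifies only
antipodal points for even $n$. Its image is an embedded copy of $S^d$ or of
$\R P^d$, respectively.

\section{The critical radius of $i_n^d(S^d)$}\label{radius}

By Federer's formula \cite[Theorem 4.18]{Fed}, which is the definition adopted
in \cite{FA}, the critical radius of a smooth closed submanifold
$N\subset\R^k$ is
\[
\inf_{p\ne q\in N}\ \frac{\|p-q\|^2}{2\,\|(p-q)^\perp\|},
\]
where $\perp$ denotes the component normal to $N$ at $q$.

Take $q=i(y)$ and $p=i(x)$, and join $y$ to $x$ by a great circle, so that
$q=\gamma(0)$ and $p=\gamma(\theta)$ with $\theta\in[0,\pi]$. Then
$\|p-q\|^2=2(1-f(\theta))$. If $w$ is tangent to $S^d$ at $y$ and
perpendicular to the circle, then by \eqref{add}
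\[
\ip{p-q}{i_*w}\ =\ P'(\cos\theta)\ip xw-P'(1)\ip yw\ =\ 0 .
\]
So the tangential component of $p-q$ lies along $\gamma'(0)$, and by
\eqref{curve} its squared length is $f'(\theta)^2/b$. With
\[
u\ =\ 1-f,\qquad D\ =\ \|(p-q)^\perp\|^2\ =\ 2u-(f')^2/b,
\]
we arrive at the formula from which \cite{FA} also starts:
\begin{equation}\label{r}
r_{n,d}^{-2}\ =\
\sup\big\{D(\theta)/u(\theta)^2:\ 0\le\theta\le\pi,\ u(\theta)>0\big\}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $c=d/(d-1)$. By \eqref{r}, we must show that $D\le4cu^2$ whenever $u>0$.
If $cu\ge1$ this is clear, since $D\le2u$. So suppose that $0<cu<1$, in which
case $0<f<1$.

Let $\delta=\min\{\theta,\pi-\theta\}$. At both $0$ and $\pi$ we have $|f|=1$
and $f'=0$, so Taylor's theorem and \eqref{cs} give
$u=1-|f|\le b\delta^2/2$. Therefore $\delta>0$ and
\[
|\cot\theta|\ =\ \cot\delta\ \le\ 1/\delta\ \le\ \sqrt{b/(2u)} .
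\]
Since $(d\,f-1)/(d-1)=1-cu$, inequality \eqref{key} now yields
\[
|f'|\sqrt{b/(2u)}\ \ge\ b\,(1-cu)\ >\ 0 .
\]
Squaring,
\[
(f')^2/b\ \ge\ 2u(1-cu)^2\ \ge\ 2u-4cu^2 ,
\]
which says that $D\le4cu^2$. \qed

\section{Proof of Theorem \ref{exact} and the corollaries}\label{rest}

\subsection{Proof of Theorem \ref{exact}}
Comparing coefficients of $\theta^2$ in \eqref{ode} gives
$(d+2)f^{(4)}(0)=3d\,b^2-2(d-1)b$. By \eqref{K}, this means that
\[
\|\gamma''(0)\|^2\ =\ f^{(4)}(0)\ =\ b^2K^2 .
\]
Let $R=D/u^2$. Wherever $f'\neq0$ we have
\begin{equation}\label{quot}
\frac{D'}{(u^2)'}\ =\ \frac{b+f''}{b\,u}.
\end{equation}
As $\theta\to0$, $b+f''\sim b^2K^2\theta^2/2$ and $u\sim b\theta^2/2$, so
$R\to K^2$ by l'H\^opital's rule. For even $n$ the same holds at $\pi$, by
symmetry. Since $u$ has no other zeros in $[0,\pi]$, $R$ extends continuously
to this interval.

Thus, at a critical point of $f$, $R$ equals $K^2$ if $f=1$ and $2/(1-f)$
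otherwise. Suppose that $R$ attains its maximum at a point $\theta$ with
$f'(\theta)\ne0$. Then $0<\theta<\pi$ and $R'(\theta)=0$, so $R(\theta)$
equals the quotient \eqref{quot}. Now $\gamma''(0)$ is orthogonal to
$\gamma'(0)$, and the component of $\gamma(\theta)-\gamma(0)$ orthogonal to
$\gamma'(0)$ has length $\sqrt D$. Hence
\[
b+f''(\theta)\ =\ \ip{\gamma(\theta)-\gamma(0)}{\gamma''(0)}
\ \le\ bK\sqrt D .
\]
It follows that $R(\theta)\le K\sqrt{R(\theta)}$, that is,
$R(\theta)\le K^2$. In every case, then,
\[
r_{n,d}^{-2}\ =\ \max R\ =\ \max\big\{K^2,\ 2/(1-m)\big\}.
\]
Finally, $K^2<3$ by \eqref{K}, while $m\le1/d\le1/2$ by \eqref{crit} and the
fact that $f(\pi)=\pm1$. So $r_{n,d}\ge1/2$. \qed

\subsection{Proof of Corollary \ref{limit}}
Let $n\ge3$. The orthogonal polynomial $P$ has $n$ simple zeros in $(-1,1)$.
So $f$ has exactly $n-1$ critical points $\theta_1<\dots<\theta_{n-1}$ in
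$(0,\pi)$, and $f(\theta_j)$ has sign $(-1)^j$. Following Sonin's classical
argument \cite[Section 7.31]{Sz}, we note from \eqref{ode} that
\[
\big(d\,b\,f^2+(f')^2\big)'\ =\ -2(d-1)\cot\theta\,(f')^2 ,
\]
so that $|f(\theta_j)|$ decreases with $j$ as long as $\theta_j\le\pi/2$.
Since $f(\pi-\theta)=(-1)^nf(\theta)$, we conclude that $m=-f(\theta_1)$ for
odd $n$ and $m=f(\theta_2)$ for even $n$.

The Mehler--Heine formula \cite[Theorem 8.1.1]{Sz} states that
$P_{n,d}(\cos(z/n))\to J(z)$, locally uniformly in $z\in\mathbb C$. The first
nonnegative zeros of $J'(y)=-\Gamma(d/2)(y/2)^{1-d/2}J_{d/2}(y)$ are
$0,y_1,y_2$, and they are simple. By Hurwitz's theorem, applied to the
derivatives, $n\theta_j\to y_j$, and so $f(\theta_j)\to J(y_j)$, for $j=1,2$.
As $K^2\to3d/(d+2)$, the two limits follow from Theorem \ref{exact}.

To deduce \eqref{FAbound}, observe that
\[
\sqrt{\tfrac{1+J(y_1)}2}=F_+(y_1),\qquad
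\sqrt{\tfrac{1-J(y_2)}2}=F_-(y_2),\qquad
\sqrt{\tfrac{d+2}{3d}}=\lim_{y\to0}F_-(y),
\]
the last because $J(y)=1-\frac{y^2}{2d}+\frac{y^4}{8d(d+2)}+O(y^6)$. \qed

\subsection{Proof of Corollary \ref{sphere}}
Let $a\in S^{k-1}$ be at geodesic distance $\rho<\pi/6$ from $i(S^d)$. For
$p\in i(S^d)$,
\[
\|p-a\cos\rho\|^2\ =\ 1+\cos^2\rho-2\ip ap\cos\rho .
\]
This is least precisely at the points $p$ nearest to $a$, where it equals
$\sin^2\rho<1/4$. Since $r_{n,d}\ge1/2$, there is only one such point. \qed

\section{Closing comments}\label{closing}

The proof shows why the level does not matter. It enters the estimates only
through the eigenvalue $d\,b$ and the squared speed $b$, and the ratio of
these is always $d$. The argument does depend on having a single eigenvalue
and an isotropic kernel, and we make no claim about the embeddings of
\cite{FXA,FYA}.

The universal constant $1/2$ is close to the best possible. From
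$P_{3,2}(t)=(5t^3-3t)/2$ we find $m_{3,2}=1/\sqrt5$, and Theorem \ref{exact}
then gives $r_{3,2}=0.5257\ldots$.

\end{document}
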